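# A telescoping proof of the Durand–Paccaut criterion for minimal 3-adic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Paccaut characterized, in terms of their coefficients, the polynomials all of whose orbits are dense in $\mathbb Z_3$. We give a short proof from first principles. After a twist by signs, the displacement $f(x)-x$ telescopes along orbits to a sum that is linear in $f$. One application of Taylor's formula then controls this sum modulo every power of 3. We do not assume the usual reduction to the modulus 27, and we never expand an iterate of $f$ in terms of the coefficients.

## 1. The theorem and earlier work

A polynomial $f\in\mathbb Z_p[x]$ is *minimal* if every orbit $x,f(x),f^2(x),\dots$ is dense in $\mathbb Z_p$. Here $f^k$ is the $k$-th iterate. For $f=\sum a_ix^i$ put

$$A_0=\sum_{i>0\text{ even}}a_i,\qquad A_1=\sum_{i\text{ odd}}a_i,\qquad D_0=\sum_{i\text{ even}}ia_i,\qquad D_1=\sum_{i\text{ odd}}ia_i,$$

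$$B_2=\sum_{j\ge0}a_{2+6j},\qquad B_5=\sum_{j\ge0}a_{5+6j}.$$

**Theorem 1** (Durand–Paccaut [DP]). *Let $f\in\mathbb Z_3[x]$ with $f(0)=1$. Then $f$ is minimal if and only if $A_0\equiv0$ and $A_1\equiv1\pmod 3$, and one row of the following table holds.*

| Row | $(D_0,D_1,a_1)$ mod 3 | Conditions mod 9 |
|---|---|---|
| 1 | $(0,2,1)$ | $A_1+5\not\equiv0$ and $A_1+5\not\equiv3a_2+3B_5$ |
| 2 | $(0,1,1)$ | $A_0+6\not\equiv0$ and $A_0+6\not\equiv6a_2+3B_2$ |
| 3 | $(1,0,2)$ | $A_1+5\not\equiv0$ and $A_1+5\not\equiv6a_2+3B_5$ |
| 4 | $(2,0,2)$ | $A_0+6\not\equiv0$ and $A_0+6\not\equiv3a_2+3B_2$ |

This decides minimality for every constant term $a_0$. If $3\mid a_0$, then $3\mathbb Z_3$ is mapped into itself and $f$ is not minimal. Otherwise $f$ is conjugate to $a_0^{-1}f(a_0x)$, and the theorem applies with $a_ia_0^{i-1}$ in place of $a_i$.

### Earlier proofs

Larin [L] described the polynomials that have a single cycle modulo $m$, with an explicit coefficient criterion for $p=2$. DesJardins and Zieve [DZ] developed the method of cycle lifting. They showed that a single cycle modulo 27 forces a single cycle modulo every power of 3.

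The proof of Theorem 1 in [DP] builds on these works and has four parts:

1. a lifting lemma involving the value and the derivative of $f^{3^n}$;
2. recursions for these two quantities, which reduce the problem to the modulus 27;
3. a second-order iteration formula from [DZ], which gives $f^9(0)$ modulo 27;
4. expansions of $f^3(0)$ and $(f^3)''(0)$ in terms of the coefficients, evaluated in four cases.

Kim, Kwon and Song [KKS] carried this method over to $p=5$. Jeong [J1] treated a larger class of functions by passing to the modulus 27 and to polynomials of degree at most 8. He also gave an alternative proof of the 3-adic criterion in [J2]. As I recall it, that proof too starts from the reduction to the modulus 27; I have not been able to compare it line by line.

Testing for a single cycle by summing over all residues is a known idea. Khrennikov and Yurova [KY, Theorem 4.1] use the sums $\sum_{0\le x<p^n}f(x)$, with one condition for each $n$, for maps that act on each higher digit by a translation. For a polynomial this hypothesis means that $f'(x)\equiv1\pmod p$ for all $x$, which is row 2 of the table. Products of derivatives appear as weights in the expansion of $f^5(0)$ in [KKS].

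### What is new

The contribution of this paper is the proof. We replace $f(x)-x$ by

$$u(x)=w(f(x))\,f(x)-w(x)\,x,$$

where $w(x)=\pm1$ depends only on $x$ mod 3 and is chosen so that $u'\equiv0\pmod 3$. The four rows of the table are the four choices of $w$ with $w(0)=1$.

Part 1 above then becomes a telescoping sum. Parts 2 and 3 are together replaced by the Taylor expansion of $u(x-N)+u(x)+u(x+N)$. Part 4 becomes the evaluation of $f$ and $f''$ at $0$ and $\pm1$, done once for all four rows.

Section 2 is the whole proof, and it uses none of the results cited above. Section 3 is a supplement that applies the same argument to the other primes.

## 2. Proof of Theorem 1

Call $f$ *transitive mod $N$* if it permutes the residues mod $N$ in a single cycle. Residue classes form a basis of the topology of $\mathbb Z_3$, so $f$ is minimal exactly when it is transitive mod $3^n$ for all $n\ge1$.

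Throughout, $N=3^n$ with $n\ge1$. Recall that for $g\in\mathbb Z_3[x]$ and $x\in\mathbb Z_3$, all Taylor coefficients $g^{(k)}(x)/k!$ lie in $\mathbb Z_3$.

### Step 1. Choose signs

If $f$ is minimal, then

$$f(x)\equiv x+1\ \text{ for all }x\in\mathbb Z_3,\qquad f'(0)f'(1)f'(-1)\equiv1\pmod 3. \tag{1}$$

The first condition is transitivity mod 3, since $f(0)=1$. For the second, call the product $\lambda$. The chain rule gives $f^3(3z)\equiv f^3(0)+3\lambda z\pmod 9$, and $3\mid f^3(0)$. If $\lambda\not\equiv1\pmod3$, we can solve $f^3(3z)\equiv3z\pmod 9$ for $z$, which contradicts transitivity mod 9.

In Steps 1–3 we now assume only (1). Its second condition says that

$$\bigl(f'(0),f'(1),f'(-1)\bigr)\equiv(s,\,st,\,t)\pmod 3\qquad\text{for some }s,t\in\{1,-1\}. \tag{2}$$

Let $w(x)=1,s,t$ for $x\equiv0,1,-1\pmod3$ respectively. Then $w(x+1)f'(x)\equiv w(x)\pmod 3$. Define

$$u(x)=w(f(x))f(x)-w(x)x=w(x+1)f(x)-w(x)x.$$

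On each residue class mod 3, the function $u$ is a polynomial over $\mathbb Z_3$, and $u'(x)\equiv0\pmod 3$ there. By Taylor's formula,

$$x\equiv y\pmod N\quad\Longrightarrow\quad u(x)\equiv u(y)\pmod{3N}. \tag{3}$$

### Step 2. Telescope

Sum $u$ over the $N$ integers nearest to 0:

$$S_n=\sum_{|x|<N/2}u(x).$$

Suppose $f$ is transitive mod $N$, and let $x\equiv0\pmod N$. Then $x,f(x),\dots,f^{N-1}(x)$ is a complete system of residues mod $N$. Also $f^N(x)\equiv0\pmod N$, so $w(f^N(x))=w(x)=1$. By the definition of $u$ and by (3),

$$f^N(x)-x=\sum_{k=0}^{N-1}u\bigl(f^k(x)\bigr)\equiv S_n\pmod{3N}.$$

Thus $f^N$, the first return map to the three multiples of $N$ in $\mathbb Z/3N\mathbb Z$, is translation by $S_n$. So the period of 0 under $f$ modulo $3N$ is $N$ if $S_n\equiv0\pmod{3N}$, and is $3N$ otherwise. Since $f$ is transitive mod 3, induction on $n$ gives

$$f\text{ is minimal}\iff S_n\not\equiv0\pmod{3^{n+1}}\ \text{ for all }n\ge1. \tag{4}$$

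### Step 3. Compare consecutive sums

By Taylor's formula,

$$u(x-N)+u(x)+u(x+N)\equiv3u(x)+N^2u''(x)\pmod{N^3}.$$

Sum this over $|x|<N/2$. The left side becomes $S_{n+1}$.

For $n\ge2$ we have $3^{n+2}\mid N^2$, so $S_{n+1}\equiv3S_n\pmod{3^{n+2}}$. Hence the conditions in (4) with $n\ge2$ are all equivalent.

For $n=1$ we get $S_2\equiv3(S_1+3T)\pmod{27}$, where $T=u''(0)+u''(1)+u''(-1)$. Therefore

$$f\text{ is minimal}\iff S_1\not\equiv0\ \text{ and }\ S_1+3T\not\equiv0\pmod 9. \tag{5}$$

### Step 4. Read off the table

It remains to write (1) and (5) in terms of the coefficients. We have

$$f(\pm1)=1+A_0\pm A_1,\qquad f'(0)=a_1,\qquad f'(\pm1)=D_1\pm D_0.$$

So the first condition in (1) says that $A_0\equiv0$ and $A_1\equiv1\pmod 3$. The second, in the form (2), gives the middle column of rows 1, 2, 3, 4 for

$$(s,t)=(1,-1),\quad(1,1),\quad(-1,-1),\quad(-1,1)$$

respectively.

Put $(C,B)=(A_0+6,\,B_2)$ if $t=1$, and $(C,B)=(A_1+5,\,B_5)$ if $t=-1$. Since $u(0)=s$, $u(1)=tf(1)-s$ and $u(-1)=f(-1)+t$,

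$$S_1=t(2+A_0+A_1)+1+A_0-A_1=2tC-9t.$$

Modulo 3, the number $i(i-1)$ is 2 if $i\equiv2$, and is 0 otherwise. Hence

$$T=sf''(0)+tf''(1)+f''(-1)=2sa_2+\sum_i i(i-1)\bigl(t+(-1)^i\bigr)a_i\equiv2sa_2+4tB\pmod 3.$$

Thus $S_1\equiv2tC$ and $S_1+3T\equiv2t\,(C+3st\,a_2-3B)\pmod 9$. As $2t$ is a unit, the conditions in (5) read

$$C\not\equiv0\quad\text{and}\quad C\not\equiv-3st\,a_2+3B\pmod 9.$$

Here $-3st\equiv3$ in rows 1 and 4, and $-3st\equiv6$ in rows 2 and 3. This is the last column of the table. ∎

## 3. Supplement: the other primes

The same argument recovers the other known criteria treated in [DP, §4].

**Proposition 2** (see [DZ], [L], [DP]). *A polynomial $f\in\mathbb Z_p[x]$ is minimal if and only if it is transitive mod $p^2$ when $p\ge5$, or mod $p^3$ when $p\in\{2,3\}$.*

*Proof.* Only sufficiency needs proof. As in Step 1, transitivity mod $p^2$ gives $\prod_{r=0}^{p-1}f'(r)\equiv1\pmod p$. Going once around the cycle mod $p$, we can therefore choose weights $w(x)\in\{1,\dots,p-1\}$, depending only on $x$ mod $p$, with

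$$w(0)=1,\qquad w(f(x))f'(x)\equiv w(x)\pmod p.$$

Put $u(x)=w(f(x))f(x)-w(x)x$. Let $S_n$ be its sum over a complete system of residues mod $N=p^n$. Congruence (3) and Step 2 hold with $p$ in place of 3. So $S_n$ is well defined mod $pN$, and transitivity mod $N$ lifts to $pN$ exactly when $S_n\not\equiv0\pmod{pN}$.

It now suffices to show that $S_{n+1}\equiv pS_n\pmod{p^2N}$, for $n\ge1$ if $p\ge5$ and for $n\ge2$ otherwise.

For odd $p$, Taylor's formula gives

$$\sum_{|j|<p/2}u(x+jN)\equiv p\,u(x)+N^2\,\frac{u''(x)}2\cdot\frac{p(p^2-1)}{12}\pmod{N^3}.$$

The modulus is divisible by $p^2N$. So is the last term, if $p\ge5$ or $n\ge2$. Summing over $x$ mod $N$ proves the claim.

For $p=2$ and $n\ge2$ we have $u(x)=f(x)-x$ and

$$u(x)+u(x+N)\equiv2u(x)+Nu'(x)\pmod{4N}.$$

Both $u'$ and $u''$ take even values. Hence $u'(x+2)\equiv u'(x)\pmod4$, and

$$\sum_{0\le x<N}u'(x)\equiv\frac N2\bigl(u'(0)+u'(1)\bigr)\equiv0\pmod4.$$

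Summing over $0\le x<N$ again proves the claim. ∎

**Corollary 3** (Larin [L], in the form given in [DP]). *Let $f\in\mathbb Z_2[x]$ with $f(0)=1$. Then $f$ is minimal if and only if $a_1$ and $A_1$ are odd and*

$$A_0+A_1\equiv2a_2+a_1A_1\equiv1\pmod4.$$

*Proof.* Transitivity mod 2 and the condition $f'(0)f'(1)\equiv1\pmod 2$ say that $A_0+A_1$, $a_1$ and $A_1$ are odd. Given this, the preceding proof shows that $f$ is minimal exactly when $4\nmid S_1$ and $8\nmid S_2$.

Since $S_1=u(0)+u(1)=1+A_0+A_1$, the first condition is $A_0+A_1\equiv1\pmod 4$. When it holds, Taylor's formula and $\sum i^2a_i\equiv A_1\pmod 4$ give

$$S_2\equiv2S_1+2\sum_{r=0,1}\bigl(u'(r)+u''(r)\bigr)\equiv2(a_1+2a_2+A_1)\pmod8.$$

So the second condition is $a_1+2a_2+A_1\equiv2\pmod 4$. Finally, $a_1A_1\equiv a_1+A_1-1\pmod4$ because $a_1$ and $A_1$ are odd. ∎

**Remark.** Row (3) of the corollary on polynomials of degree 5 in the arXiv version of [DP] has a misprint, which does not affect Theorem 1. In that row $a_2\equiv1$ and $a_5\equiv2\pmod3$, so Theorem 1 requires $a_1+a_3+a_5\equiv1\pmod9$, whereas the printed value is 7. For example, $1+2x+x^2+3x^3+2x^4+2x^5$ satisfies the printed row, but it has the 9-cycle $0,1,11,12,7,8,15,13,5$ modulo 27.
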